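\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gG}{\Gamma}
\newcommand{\gep}{\varepsilon}
\newcommand{\gs}{\sigma}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sF}{s^{(F)}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\tu}{\mathtt{u}}
\newcommand{\ta}{\mathtt{a}}

\begin{document}

\title[A first moment proof for the Continuum RFIC]{A first moment proof of Fisher's domain-wall picture for the Continuum Random Field Ising Chain}
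\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collin, Giacomin and Hu proved that, in the continuum random field Ising chain with wall cost $\gG$, the spins disagree with the configuration read from the $\gG$-extrema of the Brownian disorder on a set of deterministic density $D_\gG=O(\log\log\gG/\gG)$. We give a short, self-contained proof of their theorem. The ascending stretches of the disorder are the union of its upcrossings of height $\gG$. A union bound over the level of the upcrossing makes past and future independent, and each side is then a gambler's ruin computation. The argument gives $D_\gG=O(1/\gG)$, which is the optimal order and answers a question of those authors.

\bigskip
\noindent\emph{AMS subject classification (2010 MSC)}: 60K37, 82B44, 60J65, 82B28
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A small amount of disorder can completely reorganize the typical states of a spin system. The Random Field Ising Chain (RFIC) is a basic example. It gives to $\gs\in\{-1,+1\}^N$ a probability proportional to
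\begin{equation}
\exp\Big(J\sum_{j=1}^N\gs_{j-1}\gs_j+\sum_{j=1}^Nh_j\gs_j\Big)\,,
\end{equation}
where $\gs_0$ is fixed and the fields $h_j$ are IID and centered. Each \emph{wall}, that is each change of sign, costs $\gG=2J$. For large $\gG$ two very different pictures arise.

\begin{itemize}[leftmargin=0.5cm]
\item Without a field, walls are created by entropy alone, at distances of order $e^{\gG}$.
\item With a field, a domain of length $L$ can gain an energy of order $\sqrt L$. Following Imry and Ma \cite{IM}, one expects domains of length of order $\gG^2$, placed where the field favors them.
\end{itemize}

Using the renormalization group (RG) of \cite{F95}, Fisher, Le Doussal and Monthus \cite{FLDM} predicted the positions of the walls: they should be close to the $\gG$-extrema of the integrated field, in the sense of Neveu and Pitman \cite{NP}. Collin, Giacomin and Hu proved this, first for the continuum limit of the chain \cite{CGH1} and then for the chain itself \cite{CGH2}. In both works the prediction is shown to fail only on a set of density $O(\log\log\gG/\gG)$, and both ask whether the iterated logarithm is necessary.

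Our aim is a simpler proof of the main theorem of \cite{CGH1}. The existing proofs compare the effective fields acting on a spin with reflected processes, with high probability. We estimate one expectation instead. This takes much less work, and the iterated logarithm does not appear.

\section{The model and the main results}

\subsection{The Continuum RFIC}
Fix $\gG>0$ and set $\gep:=e^{-\gG}$. Let $B$ be a standard Brownian motion, with law $\bbP$. Let $\bs_t:=(-1)^{N_t}$, where $N$ is a Poisson process of rate $\gep$, with law $\mathbf P_\gG$. The Gibbs measure $\mu_\ell=\mu_{\gG,B_\cdot,\ell}$ on $[0,\ell]$ is the probability defined by
\begin{equation}
\label{eq:mu}
\frac{\dd\mu_\ell}{\dd\mathbf P_\gG}\ \propto\ \exp\Big(\int_0^\ell\bs_t\dd B_t\Big)\ind_{\bs_\ell=+1}\,.
\end{equation}
The integral is a finite signed sum of increments of $B$, so $\mu_\ell$ makes sense for every continuous path.

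\subsection{The $\gG$-extrema and Fisher's trajectory}
\label{sec:extrema}
For $s<t$ we call $B_s-B_t$ a \emph{drop} and $B_t-B_s$ a \emph{rise}. Set $\ta_1:=+1$ if, after time $0$, a drop of size $\gG$ is completed before a rise of size $\gG$, and $\ta_1:=-1$ otherwise. Set $\ta_{n+1}:=-\ta_n$, $\ttt_0=\tu_0:=0$ and, for $n\ge1$,
\begin{equation}
\ttt_n:=\inf\Big\{t>\ttt_{n-1}:\ \max_{s\in[\ttt_{n-1},t]}\ta_n(B_s-B_t)=\gG\Big\}\,.
\end{equation}
The $n$-th \emph{$\gG$-extremum} $\tu_n$ is the time at which $\ta_nB$ is maximal on $[\ttt_{n-1},\ttt_n]$. Almost surely it is interior to this interval, by the strong Markov property, and it is unique, because the local maxima of a Brownian path have distinct heights. Fisher's trajectory is
\begin{equation}
\sF_t:=\sum_{n\ge1}\ta_n\ind_{(\tu_{n-1},\tu_n)}(t)\,.
\end{equation}
This is the trajectory of \cite{CGH1}. There one waits for a drop or rise to exceed $\gG$, which gives a.s.\ the same times, again by the strong Markov property.

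\begin{theorem}
\label{th:main}
For every $\gG>0$ there is a constant $D_\gG>0$ such that, for almost every $B$,
\begin{equation}
\label{eq:LLN}
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell\ind_{\bs_t\ne\sF_t}\dd t\,=\,D_\gG\qquad\text{in $\mu_\ell$-probability.}
\end{equation}
Moreover $D_\gG\le 8e^2\lceil\gG\rceil/\gG^2$. In particular $D_\gG=O(1/\gG)$ as $\gG\to\infty$.
\end{theorem}

With $O(\log\log\gG/\gG)$ in place of $O(1/\gG)$, this is \cite[Theorem~2.2]{CGH1}. The order $1/\gG$ cannot be improved: see \cite[Remark~2.7]{CGH1} or Remark~\ref{rem:lower} below.

\subsection{A two sided view}
\label{sec:twosided}
From now on $B$ is a bilateral Brownian motion. So are $-B$ and the shifted and reversed paths
\begin{equation}
B^{(t)}_s:=B_{t+s}-B_t\,,\qquad \check B_s:=-B_{-s}\,.
\end{equation}
For $a\le b$, the transfer matrix $Z_{a,b}=(Z_{a,b}^{\gs\gs'})_{\gs,\gs'=\pm}$ is defined by
\begin{equation}
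\label{eq:Z}
Z^{\gs\gs'}_{a,b}:=\sum_{\substack{n\ge0\\(-1)^n=\gs\gs'}}\gep^n\int\limits_{a<t_1<\dots<t_n<b}\exp\Big(\gs\sum_{j=0}^n(-1)^j(B_{t_{j+1}}-B_{t_j})\Big)\dd t_1\cdots\dd t_n\,,
\end{equation}
where $t_0=a$ and $t_{n+1}=b$. Up to the factor $e^{\gep(b-a)}$, this is the partition function on $[a,b]$ with boundary spins $\gs$ and $\gs'$, and $t_1,\dots,t_n$ are the walls. The entries are positive for $a<b$, $Z_{a,a}$ is the identity, and $Z_{a,c}=Z_{a,b}Z_{b,c}$. Moreover
\begin{equation}
\label{eq:marg}
\mu_\ell(\bs_t=\gs)=\frac{Z^{+\gs}_{0,t}Z^{\gs+}_{t,\ell}}{Z^{++}_{0,\ell}}\,,\qquad
\mu_\ell(\bs_t=\gs,\,\bs_{t'}=\gs')=\frac{Z^{+\gs}_{0,t}Z^{\gs\gs'}_{t,t'}Z^{\gs'+}_{t',\ell}}{Z^{++}_{0,\ell}}\,,
\end{equation}
for $0<t<t'<\ell$. The next lemma defines the fields $l_t$ and $r_t$ that the two half-lines exert on the spin at $t$. We put $\gd(h):=1/\sinh^2(\gep h)$.

\begin{lemma}
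\label{th:lr}
For every continuous path $B$ and every $t$ there are unique real numbers $l_t$ and $r_t$ such that
\begin{equation}
\label{eq:lr}
\Big|\log\frac{(\xi Z_{a,t})^+}{(\xi Z_{a,t})^-}-l_t\Big|\le\gd(t-a)\,,\qquad
\Big|\log\frac{(Z_{t,b}\,\xi)^+}{(Z_{t,b}\,\xi)^-}-r_t\Big|\le\gd(b-t)\,,
\end{equation}
for all $a<t<b$ and all nonzero (row or column) vectors $\xi\in[0,\infty)^2$. The variable $r_0$ is a measurable function of $(B_s)_{s\ge0}$, and
\begin{equation}
\label{eq:sym}
(l_t,r_t)(B)=(l_0,r_0)(B^{(t)})\,,\qquad l_0(B)=r_0(\check B)\,,\qquad r_0(-B)=-r_0(B)\,.
\end{equation}
\end{lemma}

We write $m_t:=l_t+r_t$. For $x>0$ we introduce the set of paths
\begin{equation}
A_x:=\big\{w:\ (x+w_t)_{t\ge0}\text{ reaches }[\gG,\infty)\text{ before it reaches }0\big\}\,.
\end{equation}
Here paths are continuous with $w_0=0$. Note that $A_x$ increases with $x$. Finally, let
\begin{equation}
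\label{eq:U}
\cU:=\bigcup_{x\in\bbQ\cap(0,\gG)}\big\{w:\ w\in A_x\text{ and }\check w\in A_{\gG-x}\big\}\,.
\end{equation}
In words, $w\in\cU$ if time $0$ falls within an upcrossing by $w$ of one of the intervals $[-x,\gG-x]$.

\begin{proposition}
\label{th:erg}
For almost every $B$, \eqref{eq:LLN} holds with
\begin{equation}
\label{eq:D}
D_\gG\,=\,2\,\bbE\Big[\frac1{1+e^{m_0}}\,;\,B\in\cU\Big]\,.
\end{equation}
\end{proposition}

\subsection{About earlier work and the tools we use}
The model, the use of the fields $l$ and $r$, and the plan for Proposition~\ref{th:erg} (ergodic theorem plus variance bound) come from \cite{CGH1}. Our proof of Lemma~\ref{th:lr} is the classical cross-ratio argument for positive matrices \cite{Bir}. The pathwise inequality \eqref{eq:peierls} is a time reversed form of \cite[Lemma~5.6]{CGH1}; we derive it by flipping a domain, in the manner of Peierls \cite{Pei}. Lemma~\ref{th:cross} plays the role of \cite[Lemma~3.2]{CGH1}, where $\sF$ is expressed through two reflected Brownian motions, and the two descriptions are related by the duality between reflection and absorption \cite{Sie}. The quantity bounded in Lemma~\ref{th:moment} is the free energy density. Its exact value is known \cite{MW,CGG}, and we refer to \cite{Col} for the discrete chain.

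What is new is the combination of the union bound \eqref{eq:union} with the first moment estimate of Lemma~\ref{th:key}. It replaces the comparison with the reflected model \cite[Lemma~4.1]{CGH1}, together with the excursion theory, Bessel process identities and modulus of continuity estimates behind it. We also need no explicit invariant law, no diffusion started from infinity and no construction of the bilateral $\gG$-extrema.

No result of the papers just cited is assumed. Besides It\^o's formula and basic properties of Brownian paths, we use two textbook facts.

\begin{itemize}[leftmargin=0.5cm]
\item \emph{Gambler's ruin} \cite[Ch.~VII, \S3]{RY}. If $X=x+B$ with $0<x<\gG$, and $\tau$ is the exit time of $X$ from $(0,\gG)$, then $\bbP(X_\tau=\gG)=x/\gG$ and, for measurable $f\ge0$,
\begin{equation}
\label{eq:green}
\bbE\int_0^\tau f(X_t)\dd t=\int_0^\gG\frac{2(x\wedge y)(\gG-x\vee y)}{\gG}f(y)\dd y\le\int_0^\gG 2yf(y)\dd y\,.
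\end{equation}
\item \emph{The ergodic theorem} \cite[\S1.2]{Kre}. The flow $B\mapsto B^{(t)}$ preserves $\bbP$ and is ergodic, since the increments are independent. Hence $\ell^{-1}\int_0^\ell g(B^{(t)})\dd t\to\bbE[g(B)]$ a.s., for every bounded measurable $g$.
\end{itemize}

\subsection{Open and related problems}
Theorem~\ref{th:main} settles the question on the factor $\log\log\gG$ raised in \cite[\S2.5]{CGH1}. We do not determine whether $\gG D_\gG$ converges, and we do not treat the corresponding question of \cite{CGH2} for the discrete chain.

\subsection{Organization of the paper}
Section~\ref{sec:cross} relates $\sF$ to $\cU$. In Section~\ref{sec:main} we state the key estimate and deduce the theorem. Section~\ref{sec:one} constructs $l$ and $r$ and bounds one exponential moment. The key estimate and Proposition~\ref{th:erg} are proved in Section~\ref{sec:tech}.

\section{Fisher's trajectory and upcrossings}
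\label{sec:cross}

\begin{lemma}
\label{th:cross}
No path $w$ satisfies both $w\in\cU$ and $-w\in\cU$. Almost surely, $\sF_tB^{(t)}\in\cU$ for every $t>\tu_1$ that is not a $\gG$-extremum.
\end{lemma}

\begin{proof}
Let $x,y\in(0,\gG)$. If $-w\in A_y$, then $\gG-y+w$ leaves $(0,\gG)$ at $0$, so $w\notin A_{\gG-y}$. By monotonicity, $w\in A_x$ and $-w\in A_y$ together force $x+y>\gG$. Likewise $\check w\in A_{\gG-x}$ and $-\check w\in A_{\gG-y}$ force $x+y<\gG$. This proves the first claim.

Now let $u:=\tu_{n-1}<t<v:=\tu_n$ with $n\ge2$. By symmetry we may assume $\ta_n=+1$. Put $T:=\ttt_{n-1}\in(u,v)$. By construction:
\begin{itemize}[leftmargin=0.5cm]
\item $B_u<B\le B_T=B_u+\gG$ on $(u,T]$;
\item $B<B_v$ on $[T,v)$, and all drops within $[T,v]$ are smaller than $\gG$, so that $B>B_u$ there too.
\end{itemize}
Hence $B_u<B<B_v$ on $(u,v)$ and $B_v-B_u>\gG$. Also, all drops within $[u,v]$ are smaller than $\gG$, since a drop that starts before $T$ goes from a height at most $B_u+\gG$ to a height above $B_u$. These inequalities give
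\begin{equation}
\max\Big(B_u,\ \max_{[u,t]}B-\gG\Big)\,<\,\min\Big(B_v-\gG,\ \min_{[t,v]}B\Big)\,.
\end{equation}
Choose $y$ strictly between the two sides, with $x:=B_t-y$ rational. Then $0<x<\gG$. On $[t,v]$ the path stays above $y$ and ends above $y+\gG$, so $B^{(t)}\in A_x$. Run backward from $t$ to $u$, it stays below $y+\gG$ and ends below $y$, so the reversal of $B^{(t)}$ is in $A_{\gG-x}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:main}

We use Lemma~\ref{th:lr}, Proposition~\ref{th:erg} and the following one sided estimate. All three are proved in the next two sections.

\begin{lemma}
\label{th:key}
For every $x>0$,
\begin{equation}
\bbE\big[e^{-r_0}\,;\,B\in A_x\big]\,\le\,\frac2\gG\,e^{2x-\gG}\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The convergence is Proposition~\ref{th:erg}. The paths $(B_s)_{s\ge0}$ and $(\check B_s)_{s\ge0}$ are independent, so $\bbP(B\in\cU)\ge x(\gG-x)/\gG^2$ for any rational $x\in(0,\gG)$. Since $m_0$ is finite, $D_\gG>0$.

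Rounding $x$ up to an integer $k$ in \eqref{eq:U}, we get by monotonicity
\begin{equation}
\label{eq:union}
\{B\in\cU\}\ \subset\ \bigcup_{k=1}^{\lceil\gG\rceil}\big\{B\in A_k\,,\ \check B\in A_{\gG-k+1}\big\}\,.
\end{equation}
Moreover $(1+e^{m_0})^{-1}\le e^{-r_0(B)}e^{-r_0(\check B)}$ by \eqref{eq:sym}. Independence and Lemma~\ref{th:key} now yield
\begin{equation*}
\begin{split}
D_\gG\,&\le\,2\sum_{k=1}^{\lceil\gG\rceil}\bbE\big[e^{-r_0};B\in A_k\big]\ \bbE\big[e^{-r_0};B\in A_{\gG-k+1}\big]\\
&\le\,\frac8{\gG^2}\sum_{k=1}^{\lceil\gG\rceil}e^{2k-\gG}\,e^{\gG-2k+2}\,=\,\frac{8e^2\lceil\gG\rceil}{\gG^2}\,.
\end{split}
\end{equation*}
This is the claimed bound.
\end{proof}

\section{The one sided processes}
\label{sec:one}

Decomposing \eqref{eq:Z} according to the last wall gives
\begin{equation}
\label{eq:ode}
e^{-\gs'B_b}Z^{\gs\gs'}_{a,b}\,=\,\ind_{\gs=\gs'}\,e^{-\gs'B_a}+\gep\int_a^be^{-\gs'B_t}Z^{\gs,-\gs'}_{a,t}\dd t\,.
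\end{equation}
So the columns $e^{-B_b}Z^{\,\cdot\,+}_{a,b}$ and $e^{B_b}Z^{\,\cdot\,-}_{a,b}$ are $C^1$ in $b$, and the derivative of each is a multiple of the other. Their determinant is therefore constant, that is $\det Z_{a,b}=1$.

Next, $Z^{+-}_{a,b}$ and $Z^{-+}_{a,b}$ are the integrals of two reciprocal functions against one measure on wall configurations, of total mass $\sinh(\gep(b-a))$. By the Cauchy--Schwarz inequality, their product is at least $1/\gd(b-a)$. Thus, for $a<b$ and whatever the path $B$,
\begin{equation}
\label{eq:cross}
1\,\le\,\frac{Z^{++}_{a,b}Z^{--}_{a,b}}{Z^{+-}_{a,b}Z^{-+}_{a,b}}\,=\,1+\frac1{Z^{+-}_{a,b}Z^{-+}_{a,b}}\,\le\,1+\gd(b-a)\,.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{th:lr}]
As $\xi$ varies, $\log\big((Z_{t,b}\,\xi)^+/(Z_{t,b}\,\xi)^-\big)$ ranges over the interval
\[
\Big[\log\big(Z^{+-}_{t,b}/Z^{--}_{t,b}\big),\ \log\big(Z^{++}_{t,b}/Z^{-+}_{t,b}\big)\Big]\,,
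\]
whose length is at most $\gd(b-t)$ by \eqref{eq:cross}. These intervals decrease with $b$, because $Z_{t,b'}\xi=Z_{t,b}(Z_{b,b'}\xi)$ for $b'>b$. We let $r_t$ be their only common point, and define $l_t$ in the same way with row vectors. Measurability holds because $r_0$ is a limit of measurable functions of $(B_s)_{s\ge0}$. The identities \eqref{eq:sym} follow from uniqueness and from three symmetries of \eqref{eq:Z}: we have $Z_{t+a,t+b}(B)=Z_{a,b}(B^{(t)})$, the matrix $Z_{0,b}(\check B)$ is the transpose of $Z_{-b,0}(B)$, and changing $B$ into $-B$ exchanges the labels $+$ and $-$.
\end{proof}

The next bound is all we need to know about the law of $r_0$.

\begin{lemma}
\label{th:moment}
We have $\gep\,\bbE[e^{-r_0}]\le 3/(2\gG)$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $z_t:=(1,1)Z_{0,t}$ and $\gl_t:=\log(z^+_t/z^-_t)$. By \eqref{eq:ode}, $\log(e^{\mp B_t}z_t^\pm)$ has derivative $\gep e^{\mp\gl_t}$. Hence $\gl_t=2B_t-2\gep\int_0^t\sinh\gl_s\dd s$, and It\^o's formula gives
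\begin{equation}
\gl_t^2+4\gep\int_0^t\gl_s\sinh\gl_s\dd s\,=\,4t+4\int_0^t\gl_s\dd B_s\,.
\end{equation}
The left-hand side is nonnegative. By localization and Fatou's lemma we obtain $\gep\int_0^t\bbE[\gl_s\sinh\gl_s]\dd s\le t$ for every $t$. By Lemma~\ref{th:lr}, $|\gl_s-l_s|\le\gd(s)$ and $l_s$ has the law of $r_0$, so $\gl_s$ converges in law to $r_0$. Therefore
\begin{equation}
\gep\,\bbE[r_0\sinh r_0]\,\le\,\liminf_{s\to\infty}\gep\,\bbE[\gl_s\sinh\gl_s]\,\le\,1\,.
\end{equation}
The inequality $(\gG-y)e^y\le e^{\gG-1}$, averaged over $y$ and $-y$, reads $\gG\cosh y\le y\sinh y+e^{\gG-1}$. As $r_0$ has a symmetric law, $\gG\gep\,\bbE[e^{-r_0}]=\gG\gep\,\bbE[\cosh r_0]\le1+e^{-1}<3/2$.
\end{proof}

\section{Proof of the technical results: Lemma~\ref{th:key} and Proposition~\ref{th:erg}}
\label{sec:tech}

\subsection{Proof of Lemma~\ref{th:key}}
Let $0\le T<b$. A configuration that starts with a minus spin either has no wall before $T$, or has a first wall at some $t\le T$. Hence
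\begin{equation}
Z^{-+}_{0,b}\,=\,e^{-B_T}Z^{-+}_{T,b}+\gep\int_0^Te^{-B_t}Z^{++}_{t,b}\dd t\,.
\end{equation}
We divide by $Z^{++}_{0,b}$, which is at least $e^{B_t}Z^{++}_{t,b}$ for every $t\in[0,T]$, and let $b\to\infty$. This gives
\begin{equation}
\label{eq:peierls}
e^{-r_0}\,\le\,e^{-2B_T}e^{-r_T}+\gep\int_0^Te^{-2B_t}\dd t\,,
\end{equation}
for every path and every $T\ge0$.

Put $X:=x+B$ and $\tau:=\inf\{t\ge0:X_t\notin(0,\gG)\}$. On $\{B\in A_x\}$ we have $B_\tau\ge\gG-x$, so \eqref{eq:peierls} with $T=\tau$ yields
\begin{equation}
\label{eq:two}
e^{\gG-2x}\,e^{-r_0}\,\le\,\gep\,e^{-r_\tau}+\int_0^\tau e^{-2X_t}\dd t\qquad\text{on }\{B\in A_x\}\,.
\end{equation}
By the strong Markov property, $r_\tau=r_0(B^{(\tau)})$ has the law of $r_0$. So the first term on the right has expectation at most $3/(2\gG)$, by Lemma~\ref{th:moment}. The second term vanishes if $x\ge\gG$. If $x<\gG$, then on $\{t<\tau\}$ the conditional probability of $\{B\in A_x\}$ given the path up to time $t$ is $X_t/\gG$. By \eqref{eq:green},
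\begin{equation}
\bbE\Big[\int_0^\tau e^{-2X_t}\dd t\,;\,B\in A_x\Big]=\frac1\gG\,\bbE\int_0^\tau X_te^{-2X_t}\dd t\le\frac1\gG\int_0^\infty2y^2e^{-2y}\dd y=\frac1{2\gG}\,.
\end{equation}
The two contributions add up to $2/\gG$. \qed

\subsection{Proof of Proposition~\ref{th:erg}}
Set $I_\ell:=\int_0^\ell\ind_{\bs_t\ne\sF_t}\dd t$ and $K:=\int_0^\infty(1\wedge\gd(h))\dd h<\infty$. We estimate the mean and the variance of $I_\ell$ under $\mu_\ell$.

\smallskip
\emph{The mean.} Define
\begin{equation}
g(B):=\frac{\ind_{B\in\cU}}{1+e^{m_0}}+\frac{\ind_{-B\in\cU}}{1+e^{-m_0}}\ \in[0,1]\,.
\end{equation}
Since $m_0(-B)=-m_0(B)$, the expectation of $g(B)$ is the constant $D_\gG$ of \eqref{eq:D}. If $t\in(\tu_1,\ell)$ is not a $\gG$-extremum, Lemma~\ref{th:cross} and \eqref{eq:marg} give
\begin{equation}
\label{eq:g}
g(B^{(t)})=\frac1{1+\exp(\sF_tm_t)}\,,\qquad\mu_\ell\big(\bs_t\ne\sF_t\big)=\frac1{1+\exp(\sF_tm_{t,\ell})}\,,
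\end{equation}
where $m_{t,\ell}:=\log(Z^{++}_{0,t}/Z^{+-}_{0,t})+\log(Z^{++}_{t,\ell}/Z^{-+}_{t,\ell})$. By \eqref{eq:lr}, $|m_{t,\ell}-m_t|\le\gd(t)+\gd(\ell-t)$. The function $y\mapsto(1+e^y)^{-1}$ is $1$-Lipschitz with values in $[0,1]$, so
\begin{equation}
\Big|\mu_\ell(I_\ell)-\int_0^\ell g(B^{(t)})\dd t\Big|\,\le\,\tu_1+2K\,.
\end{equation}
By the ergodic theorem, $\mu_\ell(I_\ell)/\ell\to D_\gG$ for almost every $B$.

\smallskip
\emph{The variance.} Fix $0<t<t'<\ell$ and let $p_{\gs\gs'}:=\mu_\ell(\bs_t=\gs,\bs_{t'}=\gs')$. Given $B$, the trajectory $\sF$ is not random. So the covariance of $\ind_{\bs_t\ne\sF_t}$ and $\ind_{\bs_{t'}\ne\sF_{t'}}$ is either $0$ or $\pm(p_{++}p_{--}-p_{+-}p_{-+})$. By \eqref{eq:marg} and \eqref{eq:cross},
\begin{equation}
0\,\le\,p_{++}p_{--}-p_{+-}p_{-+}\,=\,p_{+-}p_{-+}\bigg(\frac{Z^{++}_{t,t'}Z^{--}_{t,t'}}{Z^{+-}_{t,t'}Z^{-+}_{t,t'}}-1\bigg)\,\le\,1\wedge\gd(t'-t)\,.
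\end{equation}
Hence the variance of $I_\ell/\ell$ under $\mu_\ell$ is at most $2K/\ell$, and Chebyshev's inequality gives \eqref{eq:LLN}. \qed

\begin{rem}
\label{rem:lower}
The same tools show that $1/\gG$ is the true order of $D_\gG$. By \eqref{eq:g} and the ergodic theorem, $D_\gG\ge\bbE[(1+e^{|m_0|})^{-1}]\ge\bbP(|m_0|\le1)/(1+e)$. The variables $l_0$ and $-r_0$ are IID. By Lemma~\ref{th:moment}, symmetry and Markov's inequality, each lies in $[-\gG,\gG]$ with probability at least $1-3/\gG$. Cut $[-\gG,\gG]$ into $\lceil2\gG\rceil$ intervals of length at most $1$, and bound below the probability that both variables fall in the same one by the Cauchy--Schwarz inequality. For $\gG\ge3$ this gives
\[
D_\gG\,\ge\,\frac{(1-3/\gG)^2}{(1+e)\lceil2\gG\rceil}\,.
\]
\end{rem}

\end{document}
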